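\documentclass[11pt,reqno]{amsart}
\usepackage{amsthm,amssymb,amsmath}

\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{lemma}{\sc Lemma}[section]
\newtheorem{proposition}{\sc Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{\sc Definition}[section]
\newtheorem{remark}{\bf Remark}[section]
\numberwithin{equation}{section}

\newcommand{\loc}{{\rm loc}}
\newcommand{\Real}{{\rm Re}\,}
\DeclareMathOperator*{\osc}{osc}

\begin{document}

\title[Gaussian bounds for drifts in the Nash class]{A short proof of the Gaussian bounds for the Kolmogorov operator with drift in the Nash class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the two-sided Gaussian bound of Kinzebulatov and Sem\"enov on the heat kernel of $-\nabla\cdot a\cdot\nabla+b\cdot\nabla$, where $a$ is measurable and uniformly elliptic and $b$ has small Nash norm. The proof consists of one energy inequality and of the Duhamel formula stopped at half time. We then derive the $L^1$ theory of this operator, H\"older continuity of solutions and the Harnack inequality.
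\end{abstract}

\maketitle

\section{Introduction}

Let $d\geq 3$, and let $a$ be a measurable matrix on $\mathbb R^d$ with
\begin{equation}
\tag{$H_{\sigma,\xi}$}
a=a^*,\qquad \sigma I\leq a\leq \xi I\quad\text{a.e.},\qquad 0<\sigma<\xi<\infty.
\end{equation}
It is known from the work of J.\,Nash \cite{N} and D.\,G.\,Aronson \cite{A} that the heat kernel $p$ of $A=-\nabla\cdot a\cdot\nabla$ lies between two Gaussians. D.\,Kinzebulatov and Yu.\,A.\,Sem\"enov \cite{KiS} showed that the same holds for the heat kernel $u$ of
$$
\Lambda=-\nabla\cdot a\cdot\nabla+b\cdot\nabla
$$
whenever the \textit{elliptic Nash norm}
$$
n_e(b,h):=\sup_{x\in\mathbb R^d}\int_0^h\sqrt{e^{t\Delta}|b|^2(x)}\,\frac{dt}{\sqrt t}
$$
is small for some $h>0$. On this bound they built a regularity theory of $\partial_t+\Lambda$. Here we prove their results by a simpler argument.

\begin{definition}
The Nash class $\mathbf N_e$ consists of all $b\in[L^2_\loc]^d$ such that $n_e(b,h)$ is finite for at least one $h>0$.
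\end{definition}

\textbf{1.~}The Nash norm goes back to \cite{S}. It covers the drifts in $L^q+L^\infty$, $q>d$, treated by Aronson \cite{A2}. If $a$ is H\"older continuous, then $\nabla p$ has a pointwise Gaussian bound and one can work in the larger Kato class \cite{Z}. For measurable $a$ only integral bounds on $\nabla p$ are available.

The proof in \cite{KiS} sums the series obtained by iterating the Duhamel formula. For this one has to estimate
$$
\int_0^t\!\!\int_{\mathbb R^d} k_\lambda(t-\tau,x-z)\,|b(z)\cdot\nabla_zp(\tau,z,y)|\,dz\,d\tau,
$$
where $k_\lambda$ is a Gaussian. The hard part is $\tau$ close to $t$, where the Gaussian concentrates at $x$ and tests $\nabla p$ on arbitrarily small scales. The argument uses two Nash functions $\mathcal N$ and $\hat{\mathcal N}$, the second with a weight having two poles, two matching inequalities for products of Gaussians, and a sharp Gaussian bound on $\partial_tp$.

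\medskip

\textbf{2.~}We avoid the hard part altogether by stopping the Duhamel formula at $\tau=t/2$:
$$
e^{-t\Lambda}=e^{-\frac t2\Lambda}e^{-\frac t2A}-\int_0^{t/2}e^{-(t-\tau)\Lambda}\,b\cdot\nabla e^{-\tau A}\,d\tau .
$$
The first term still contains the unknown kernel, but it is easy to estimate. Near the diagonal it is controlled by $p$ alone, since $u(t/2,x,\cdot)$ is a probability density. Far from the diagonal it is a small fraction of the bound we are proving, since $p$ decays faster than $k_\lambda$. This leads to the inequality $K\leq C+K/2$ for $K=\sup u/k_\lambda$. The same identity gives the lower bound.

There is no series, no function $\hat{\mathcal N}$ and no bound on $\partial_tp$ in this proof. Of $\mathcal N$ we need only a time integral, which comes from the energy inequality. The Gaussian bounds are proved in Sections \ref{sect_grad} and \ref{sect_apr}. The a posteriori theory follows in Sections \ref{sect_prop} and \ref{sect_apost}, where a weighted $L^2$ estimate replaces the truncations and tail estimates of \cite{KiS}.

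\medskip

\textbf{3.~}Several ingredients are borrowed. The weighted energy inequality is that of Aronson \cite{A} and A.\,Grigor'yan \cite{G}. Its pairing with $b$ by the Cauchy-Schwarz inequality, and the Neumann series for the resolvent in $L^1$, are as in \cite{KiS}. Absorbing a supremum after halving the time is in the spirit of the extrapolation argument in \cite{C}. The mollification of $b$ is the one used for form-bounded drifts in \cite{KiS2}. The passage from heat kernel bounds to H\"older continuity and the Harnack inequality follows E.\,Fabes and D.\,Stroock \cite{FS}, with a maximum point device familiar from \cite{KrS}. The use of complex time follows \cite{Da2,Ou}.

\tableofcontents

\section{Preliminaries}

\textbf{1.~}We write $\langle f\rangle:=\int_{\mathbb R^d}f\,dx$, $\|\cdot\|_{q\to r}:=\|\cdot\|_{L^q\to L^r}$, and
$$
k_\lambda(t,x):=(4\pi\lambda t)^{-\frac d2}e^{-\frac{|x|^2}{4\lambda t}},\qquad Q_r(s,x):=[s-r^2,s]\times\bar B(x,r).
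$$
A constant is \textit{generic} if it is determined by $d,\sigma,\xi$ and the Gaussian exponents that have been chosen, such as $c_4$ and $\xi_1$ below. It is \textit{generic*} if it may also depend on $h$ and on the Nash norm of $b$.

The operator $A$ is defined in $L^2$ by its quadratic form, and $-A_1$ is the generator of the Markov semigroup $e^{-tA}$ in $L^1$. We use the following facts about the operator without drift.

\begin{theorem}[\cite{A,Da}]
\label{thm_p}
There are generic $c_1,c_2>0$ and, for each $c_4>\xi$, a generic $c_3$ such that for all $a\in(H_{\sigma,\xi})$, $t>0$ and $x,y\in\mathbb R^d$
$$
c_1k_{c_2}(t,x-y)\leq p(t,x,y)\leq c_3k_{c_4}(t,x-y).
$$
\end{theorem}

In Section \ref{sect_apost} only, we also use that $e^{-tA_1}$ is a bounded holomorphic semigroup (\cite{Ou}, or \cite{EP} with \cite[Ch.\,IX, sect.\,10]{Y}). That is,
\begin{equation}
\label{M}
\|(\zeta+A_1)^{-1}\|_{1\to1}\leq M|\zeta|^{-1},\qquad \Real\zeta>0,
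\end{equation}
with a generic $M$. We take $M\geq3$, as we may.

\medskip

\textbf{2.~}Call $a$, $b$ \textit{regular} if they are smooth and bounded together with all their derivatives. In this case the parametrix method gives a classical heat kernel $u\geq0$. It has the reproduction property, and $\langle u(t,x,\cdot)\rangle=1$. Moreover, for all $\lambda>\xi$ and $T<\infty$,
\begin{equation}
\label{qual}
\sup_{0<t\leq T,\;x,y}\frac{u(t,x,y)+\sqrt t\,|\nabla_xu(t,x,y)|}{k_\lambda(t,x-y)}<\infty,
\end{equation}
see \cite[Ch.\,1, sect.\,6]{F}. This includes $u=p$. The supremum depends on the smoothness of the coefficients, and we use only its finiteness.

\medskip

\textbf{3.~}For $a\in(H_{\sigma,\xi})$ and $b\in\mathbf N_e$ put
$$
a_\varepsilon:=e^{\varepsilon\Delta}a,\qquad b_\varepsilon:=e^{\varepsilon\Delta}b,
$$
and let $A^\varepsilon$, $\Lambda^\varepsilon$ be the corresponding operators. Since $t^{d/2}e^{t\Delta}|b|^2(x)$ increases with $t$, finiteness of $n_e(b,h)$ implies $\sup_x\langle\mathbf 1_{B(x,1)}|b|^2\rangle<\infty$. Hence $a_\varepsilon\in(H_{\sigma,\xi})$ and $b_\varepsilon$ are regular, and they converge to $a$ and $b$ a.e.\ and in $L^2_\loc$. As $b_\varepsilon$ is an average of translates of $b$, Minkowski's inequality gives
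\begin{equation}
\label{moll}
n_e(b_\varepsilon,h)\leq n_e(b,h).
\end{equation}

\section{Main results}

\textbf{1.~}We begin with the a priori bounds \cite[Theorem 3.1]{KiS}. (Statements of \cite{KiS} are numbered as in the arXiv version.)

\begin{theorem}
\label{thm_apr}
For each $\xi_1>\xi$ there is $\tilde n=\tilde n(d,\sigma,\xi,\xi_1)>0$ with the following property. Suppose that $a\in(H_{\sigma,\xi})$ is smooth, $b$ is smooth and bounded, and $n_e(b,h)\leq\tilde n$ for some $h>0$. Then
\begin{equation}
\label{GB}
C^{-1}e^{-\omega t}k_{\sigma_1}(t,x-y)\leq u(t,x,y)\leq Ce^{\omega t}k_{\xi_1}(t,x-y)
\end{equation}
for all $t>0$, $x,y\in\mathbb R^d$. The constants $C$, $\sigma_1\in\,]0,\sigma[$ and $\omega h$ depend only on $d,\sigma,\xi,\xi_1$.
\end{theorem}

\textbf{2.~}Now let $a$ be measurable and $b\in\mathbf N_e$. Fix $c_4>\xi$, take $c_3$ from Theorem \ref{thm_p}, and set
$$
c_0:=dc_3,\qquad \eta_0:=\sqrt{\frac{c_0}{\sigma c_4}}\;n_e(b,hc_4),
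$$
where $h$ is such that $\eta_0<\infty$.

\begin{proposition}
\label{prop_res}
We have $D(A_1)\subset W^{1,1}$. If $\mu=\Real\zeta$ exceeds a generic constant, then
\begin{equation}
\label{res}
\|\nabla(\zeta+A_1)^{-1}\|_{1\to1}\leq\frac{C}{\sqrt\mu},\qquad
\|b\cdot\nabla(\zeta+A_1)^{-1}\|_{1\to1}\leq\eta(\mu):=\frac{\eta_0}{1-e^{-\mu h/2}},
\end{equation}
with generic $C$. The same bounds hold for $a_\varepsilon$, $b_\varepsilon$, and, strongly in $L^1$ as $\varepsilon\downarrow0$,
$$
(\zeta+A_1^\varepsilon)^{-1}\to(\zeta+A_1)^{-1},\qquad b_\varepsilon\cdot\nabla(\zeta+A_1^\varepsilon)^{-1}\to b\cdot\nabla(\zeta+A_1)^{-1}.
$$
\end{proposition}

So we can define $\Lambda_1:=A_1+b\cdot\nabla$ on $D(A_1)$, and likewise $\Lambda_1^\varepsilon$ on $D(A_1^\varepsilon)$. The next theorem is \cite[Theorem 3.2]{KiS}.

\begin{theorem}
\label{thm_apost}
Let $a\in(H_{\sigma,\xi})$, $b\in\mathbf N_e$, and suppose that $\eta_0<1$.

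\smallskip

{\rm(\textit{i})} $e^{-z\Lambda_1}$ is a quasi bounded holomorphic semigroup in $L^1$ in the sector $|\arg z|<\psi_0:=\arcsin\frac{1-\eta_0}{M}$.

\smallskip

{\rm(\textit{ii})} $e^{-t\Lambda_1^\varepsilon}\to e^{-t\Lambda_1}$ strongly in $L^1$, locally uniformly in $t\geq0$. The limit is positivity preserving and $L^\infty$ contractive, and the convergence extends to $L^r$, $1<r<\infty$.

\smallskip

Let also $\xi_1>\xi$ and $n_e(b,hc_4)\leq\tilde n$, with $\tilde n$ from Theorem \ref{thm_apr}. Then the following holds, with constants that are generic* for fixed values of the parameters $\alpha,\beta,\gamma,c_6$.

\smallskip

{\rm(\textit{iii})} $e^{-t\Lambda_1}$, $t>0$, has an integral kernel $u(t,x,y)$.

\smallskip

{\rm(\textit{iv})} This kernel satisfies \eqref{GB} for all $t>0$, $x,y\in\mathbb R^d$.

\smallskip

{\rm(\textit{v})} $\langle u(t,x,\cdot)\rangle=1$ for all $t>0$, $x\in\mathbb R^d$.

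\smallskip

{\rm(\textit{vi})} Let $f\in L^1$, $v(t,\cdot)=e^{-t\Lambda_1}f$, $0<R\leq1$, $s>R^2$, $z\in\mathbb R^d$, $0<\alpha<1$. For some $\vartheta\in\,]0,1[$ and all $(t,x),(t',x')\in[s-(1-\alpha^2)R^2,s]\times\bar B(z,(1-\alpha)R)$,
$$
|v(t,x)-v(t',x')|\leq C\|v\|_{L^\infty(Q_R(s,z))}\bigg(\frac{|t-t'|^{\frac12}+|x-x'|}{R}\bigg)^{\vartheta}.
$$
If $v\geq0$, $\alpha<\beta<1$ and $0<\gamma<1$, then
$$
v\leq Cv(s,z)\quad\text{on }[s-\beta R^2,s-\alpha^2R^2]\times\bar B(z,\gamma R).
$$

{\rm(\textit{vii})} The kernel $u$ defines Feller semigroups on $C_\infty$ (continuous functions vanishing at infinity) and on $C_u$ (bounded uniformly continuous functions). Also, $e^{-t\Lambda_1}[L^1\cap L^\infty]\subset C_\infty$ for $t>0$.

\smallskip

{\rm(\textit{viii})} For each $c_6>\xi_1$, $\;|\partial_t(e^{-\omega t}u(t,x,y))|\leq Ct^{-1}k_{c_6}(t,x-y)$ for all $t>0$, $x,y\in\mathbb R^d$.

\smallskip

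{\rm(\textit{ix})} In each $L^r$, $1<r<\infty$, the semigroup is quasi bounded and holomorphic in the sector of {\rm(\textit{i})}.

\smallskip

{\rm(\textit{x})} $\|\nabla e^{-t\Lambda_1}\|_{1\to1}\leq Ct^{-\frac12}e^{\omega t}$. If $\frac12<\alpha\leq1$ and $\Real\zeta\geq2\omega$, then
$$
\|\nabla(\zeta+\Lambda_1)^{-\alpha}\|_{1\to1}\leq C(\Real\zeta)^{\frac12-\alpha}.
$$
\end{theorem}

\begin{remark}
We compare these statements with those of \cite{KiS}.

(a) There $c_0=2c_3c_5+\frac d2$, where $c_5$ is a generic constant with $t|\partial_tp|\leq c_5k_{c_6}$ for some $c_6>\xi$. Taking $a=\xi I$ and $x=y$ shows that $c_5\geq\frac d2$. So our $c_0$ is smaller and our hypothesis $\eta_0<1$ is weaker. Since $M':=M/(1-\eta_0)\geq3$, we have $\cot\psi_0=\sqrt{M'^2-1}\leq\sqrt2(M'-1)$. So the sector in (\textit{i}) contains the one stated there.

(b) The number $\tilde n$ depends on $\xi_1$, as it does in the proof in \cite{KiS}. The wording of (\textit{iv}) there can be read as claiming one $\tilde n$ for all $\xi_1>\xi$. That reading is false, see Section \ref{sect_comm}. For the assertions other than (\textit{iv}) and (\textit{viii}) one may simply take $\xi_1=2\xi$.

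(c) The domain of $\Lambda_1^\varepsilon$ is written there as $(1-\Delta)^{-1}L^1$. We use $D(A_1^\varepsilon)$, so that $e^{-t\Lambda_1^\varepsilon}$ is the semigroup given by the classical heat kernel.

(d) The first bound in (\textit{x}) is \cite[Theorem 3.3]{KiS}, without its additional assumption that $b$ is form-bounded.
\end{remark}

\section{An integral bound on $\nabla p$}
\label{sect_grad}

\begin{proposition}
\label{prop_grad}
Let $a$, $b$ be regular. For each $\lambda>\xi$ there are generic $C,\theta>0$ such that
\begin{equation}
\label{J}
J:=\sup_y\int_0^{\theta h}\Big\langle|b\cdot\nabla p(t,\cdot,y)|\,e^{\frac{|\cdot-y|^2}{4\lambda t}}\Big\rangle dt\leq Cn_e(b,h).
\end{equation}
Without the weight,
\begin{equation}
\label{J0}
\sup_y\int_0^{h/2}\big\langle|b\cdot\nabla p(t,\cdot,y)|\big\rangle dt\leq\sqrt{\frac{c_0}{\sigma c_4}}\;n_e(b,hc_4).
\end{equation}
\end{proposition}

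\begin{proof}
We allow $\lambda=\infty$. Fix $y$ and $\delta\in\,]\frac\xi2,\frac\lambda2[$, and put $p=p(t,\cdot,y)$,
$$
\phi:=\frac{|\cdot-y|^2}{4\delta t},\qquad E(t):=\langle p^2e^\phi\rangle,\qquad D(t):=\langle\nabla p\cdot a\cdot\nabla p\;e^\phi\rangle.
$$
Since $\partial_t\phi=-\delta|\nabla\phi|^2$, integration by parts (justified by \eqref{qual}) and a quadratic inequality give
$$
E'=-2D-2\langle p\,\nabla p\cdot a\cdot\nabla\phi\;e^\phi\rangle-\delta\langle p^2|\nabla\phi|^2e^\phi\rangle\leq-\Big(2-\frac\xi\delta\Big)D.
$$
Theorem \ref{thm_p}, with an exponent between $\xi$ and $2\delta$, gives $E(s)\leq Cs^{-d/2}$. Hence there is a generic $\kappa$ such that, for $0<s\leq T$,
$$
\int_s^TD\,dt\leq\kappa s^{-\frac d2}\leq d\kappa\int_s^{2T}t^{-\frac d2-1}dt .
$$
A nondecreasing function $W\geq0$ is a superposition of indicators of half-lines, so for every such $W$
\begin{equation}
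\label{W}
\int_0^TWD\,dt\leq d\kappa\int_0^{2T}Wt^{-\frac d2-1}dt.
\end{equation}

Define $\nu>0$ by $\frac1\nu=\frac1\delta-\frac2\lambda$. The function
$$
G(t):=\Big\langle|b|^2e^{-\frac{|\cdot-y|^2}{4\nu t}}\Big\rangle=(4\pi\nu t)^{\frac d2}e^{\nu t\Delta}|b|^2(y)
$$
is nondecreasing. By the Cauchy-Schwarz inequality, the integrand in \eqref{J} is at most $\sqrt{GD/\sigma}$. Take $W:=\sqrt G\,t^{\frac{d+2}4}$, so that $G/W=Wt^{-\frac d2-1}$. The Cauchy-Schwarz inequality in $t$ and \eqref{W} yield
$$
\int_0^T\sqrt{GD}\,dt\leq\sqrt{d\kappa}\int_0^{2T}\sqrt G\,t^{-\frac{d+2}4}dt\leq\sqrt{\frac{d\kappa(4\pi\nu)^{d/2}}{\nu}}\;n_e(b,2\nu T).
$$
This is \eqref{J} with $\theta=\frac1{2\nu}$.

For \eqref{J0} take $\lambda=\infty$, $\delta=\nu=c_4$ and $T=\frac h2$. Then $2-\xi/\delta>1$ and $E(s)\leq\sup(pe^\phi)\langle p\rangle\leq c_3(4\pi c_4s)^{-d/2}$. So we can take $\kappa=c_3(4\pi c_4)^{-d/2}$.
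\end{proof}

\section{Proof of Theorem \ref{thm_apr}}
\label{sect_apr}

Assume first that $a$, $b$ are regular. Put $\lambda:=\xi_1$ and $T:=\theta h$. In this section we apply Theorem \ref{thm_p} with $c_4=\frac{\xi+\lambda}2<\lambda$. By \eqref{qual},
$$
K:=\sup_{0<t\leq T,\;x,y}\frac{u(t,x,y)}{k_\lambda(t,x-y)}<\infty .
$$

\subsection{The Duhamel formula at half time}
Let $0<t\leq T$. Integrating the derivative of $\tau\mapsto\langle u(t-\tau,x,\cdot)p(\tau,\cdot,y)\rangle$ over $]0,t/2[$, we get $u(t,x,y)=P-R$, where
$$
P:=\big\langle u(\tfrac t2,x,\cdot)\,p(\tfrac t2,\cdot,y)\big\rangle,\qquad
R:=\int_0^{t/2}\big\langle u(t-\tau,x,\cdot)\,b\cdot\nabla p(\tau,\cdot,y)\big\rangle d\tau.
$$
Since $\frac{|x-y|^2}t\leq\frac{|x-z|^2}{t-\tau}+\frac{|z-y|^2}\tau$, we have for $\tau\leq t/2$
$$
k_\lambda(t-\tau,x-z)\leq2^{\frac d2}k_\lambda(t,x-y)\,e^{\frac{|z-y|^2}{4\lambda\tau}}.
$$
Therefore, with $J$ from \eqref{J},
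\begin{equation}
\label{R}
|R|\leq2^{\frac d2}JK\,k_\lambda(t,x-y).
\end{equation}

\subsection{The upper bound}
We estimate $P$ in two ways, first using $\langle u(\frac t2,x,\cdot)\rangle=1$ and then using the definition of $K$:
$$
P\leq c_3(2\pi c_4t)^{-\frac d2},\qquad P\leq c_3K\,k_{\frac{\lambda+c_4}2}(t,x-y).
$$
As $\frac{\lambda+c_4}2<\lambda$, there is a generic $L$ such that the second bound is at most $\frac K4k_\lambda(t,x-y)$ for $|x-y|\geq L\sqrt t$. For $|x-y|\leq L\sqrt t$ the first bound is at most $C_1k_\lambda(t,x-y)$, with a generic $C_1\geq1$. Together with \eqref{R}, this gives
$$
K\leq C_1+\frac K4+2^{\frac d2}JK.
$$
By \eqref{J} we can choose $\tilde n$ so that $2^{d/2}J\leq\frac14$. Then $K\leq2C_1$. For arbitrary $t>0$, the reproduction property with $\lceil t/T\rceil$ equal steps gives $u\leq(2C_1)^{1+t/T}k_\lambda$. This is the upper bound in \eqref{GB}.

\subsection{The lower bound}
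Let $t\leq T$ and $|x-y|\leq\sqrt t$. By the upper bound, there is a generic $L'$ such that the probability density $u(\frac t2,x,\cdot)$ has mass at least $\frac12$ in $B(x,L'\sqrt t)$. On this ball $p(\frac t2,\cdot,y)\geq4ct^{-d/2}$ with a generic $c>0$, by Theorem \ref{thm_p}. Thus $P\geq2ct^{-d/2}$. After decreasing $\tilde n$, \eqref{R} gives $|R|\leq ct^{-d/2}$. Hence
$$
u(t,x,y)\geq ct^{-\frac d2}\qquad\text{for }t\leq T,\ |x-y|\leq\sqrt t.
$$

For arbitrary $t,x,y$ let $N:=\lceil t/T+9|x-y|^2/t\rceil$ and $s:=t/N$. Divide the segment $[x,y]$ into $N$ equal parts. Each has length at most $\sqrt s/3$. Apply the reproduction property, integrating only over the balls of radius $\sqrt s/3$ around the division points:
$$
u(t,x,y)\geq(cs^{-\frac d2})^N|B(0,\sqrt s/3)|^{N-1}\geq e^{-C_2N}t^{-\frac d2}
$$
with generic $C_2$. This is the lower bound in \eqref{GB}.

\subsection{Smooth coefficients}
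Finally, let $a$, $b$ be as in the theorem. By \eqref{moll}, the kernels of $\Lambda^\varepsilon$ satisfy \eqref{GB} uniformly in $\varepsilon$. For large $\mu$, $f\in L^2$ and $v=(\mu+\Lambda)^{-1}f$, dominated convergence gives
$$
f-(\mu+\Lambda^\varepsilon)v=\nabla\cdot(a_\varepsilon-a)\cdot\nabla v-(b_\varepsilon-b)\cdot\nabla v\to0\quad\text{in }W^{-1,2}.
$$
The forms of $\mu+\Lambda^\varepsilon$ are uniformly coercive. So the resolvents, and hence the semigroups, converge strongly in $L^2$, and \eqref{GB} passes to the continuous kernel $u$. \qed

\section{Proof of Proposition \ref{prop_res}}
\label{sect_prop}

\textit{Step 1.} Put $v_\varepsilon:=(\zeta+A^\varepsilon)^{-1}f$, $f\in C_c^\infty$. Split the Laplace integral for the resolvent into intervals of length $h/2$. By \eqref{J0}, \eqref{moll} and the $L^1$ contractivity of $e^{-tA^\varepsilon}$,
$$
\|b_\varepsilon\cdot\nabla v_\varepsilon\|_1\leq\sum_{j\geq0}e^{-\frac{j\mu h}2}\int_0^{h/2}\big\|b_\varepsilon\cdot\nabla e^{-tA^\varepsilon}e^{-\frac{jh}2A^\varepsilon}f\big\|_1dt\leq\eta(\mu)\|f\|_1.
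$$
A constant unit vector field has $n_e(b,h)=2\sqrt h$. The same estimate for the coordinate fields, with $h=1/\mu$, gives $\|\nabla v_\varepsilon\|_1\leq C\mu^{-1/2}\|f\|_1$.

\smallskip

\textit{Step 2.} Let $\rho:=(1+|x|^2)^{d/2}$. Then $|\nabla\rho|\leq d\rho$ and $\rho^{-1}\in L^2$. Also $b_\varepsilon/\rho\to b/\rho$ in $L^2$, because the $L^2$ norms of $b_\varepsilon$ on unit balls are uniformly bounded.

Suppose that $w\in W^{1,2}$ solves $(\zeta+A)w=g+\nabla\cdot F$. Multiply by $(\rho\wedge N)^2\bar w$, take real parts, use quadratic inequalities and let $N\to\infty$. If $\mu$ exceeds a generic constant, we obtain
$$
\|\rho w\|_2+\|\rho\nabla w\|_2\leq C\big(\|\rho g\|_2+\|\rho F\|_2\big).
$$
The same holds for $A^\varepsilon$. Apply this first to $v:=(\zeta+A)^{-1}f$, and then to the equation
$$
(\zeta+A^\varepsilon)(v_\varepsilon-v)=\nabla\cdot(a_\varepsilon-a)\cdot\nabla v.
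$$
By dominated convergence, $\rho v_\varepsilon\to\rho v$ and $\rho\nabla v_\varepsilon\to\rho\nabla v$ in $L^2$. Multiplying by $\rho^{-1}$ and by $b_\varepsilon/\rho$, we find that $v_\varepsilon\to v$ in $W^{1,1}$ and $b_\varepsilon\cdot\nabla v_\varepsilon\to b\cdot\nabla v$ in $L^1$.

Thus \eqref{res} and the convergence hold on $C_c^\infty$. They extend to $L^1$ by density. The extension of the second operator in \eqref{res} is still the pointwise product with $b$, since the gradients converge a.e.\ along a subsequence. \qed

\section{Proof of Theorem \ref{thm_apost}}
\label{sect_apost}

\subsection{The semigroup}
(\textit{i}) Choose a large $\mu_0$ with $\eta:=\eta(\mu_0)<1$. For $\Real\zeta\geq\mu_0$, \eqref{res} and \eqref{M} give
\begin{equation}
\label{neumann}
(\zeta+\Lambda_1)^{-1}=(\zeta+A_1)^{-1}\big(1+b\cdot\nabla(\zeta+A_1)^{-1}\big)^{-1}
\end{equation}
and $\|(\zeta+\Lambda_1)^{-1}\|_{1\to1}\leq\frac{M}{(1-\eta)|\zeta-\mu_0|}$. Expand the resolvent in power series around the points of the line $\Real\zeta=\mu_0$. This shows that $e^{-z(\mu_0+\Lambda_1)}$ is a bounded holomorphic semigroup of angle $\arcsin\frac{1-\eta}M$, see \cite[Ch.\,IX, \S1]{Ka}. It remains to note that $\eta(\mu_0)\to\eta_0$ as $\mu_0\to\infty$.

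\smallskip

(\textit{ii}) These bounds hold for $\Lambda_1^\varepsilon$ uniformly in $\varepsilon$, and the resolvents converge strongly by \eqref{neumann} and Proposition \ref{prop_res}. The Trotter-Kato theorem \cite[Ch.\,IX, \S2]{Ka} gives the convergence of the semigroups. Positivity and $L^\infty$ contractivity pass to the limit, and the convergence in $L^r$ follows by interpolation.

\smallskip

(\textit{x}) By \eqref{neumann} and \eqref{res}, $\|\nabla(\mu+\Lambda_1)^{-1}\|_{1\to1}\leq C\mu^{-1/2}$ for $\mu\geq\mu_0$. Take $\mu=\mu_0+t^{-1}$. By holomorphy,
$$
\|\nabla e^{-t\Lambda_1}\|_{1\to1}\leq C\mu^{-\frac12}\|(\mu+\Lambda_1)e^{-t\Lambda_1}\|_{1\to1}\leq Ct^{-\frac12}e^{\mu_0t}.
$$
We enlarge $\omega$ so that $\omega\geq\mu_0$. The second bound follows from the formula $(\zeta+\Lambda_1)^{-\alpha}=\Gamma(\alpha)^{-1}\int_0^\infty t^{\alpha-1}e^{-\zeta t}e^{-t\Lambda_1}dt$.

\subsection{H\"older continuity and the Harnack inequality}
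We prove (\textit{vi}) first for regular $a$, $b$ and real classical solutions $v$ of $(\partial_t+\Lambda)v=0$.

\begin{lemma}
\label{lem_weak}
There are generic* $L\geq2$ and $c>0$ such that, if $r\leq1$ and $v\geq0$ is a solution in $Q_{Lr}(s,x)$, then
$$
v\geq cr^{-d}\big\langle\mathbf 1_{B(x,r)}v(s-r^2,\cdot)\big\rangle\quad\text{on }[s-\tfrac{r^2}4,s]\times\bar B(x,r).
$$
\end{lemma}

\begin{proof}
Let $f\in C_c(B(x,r))$, $0\leq f\leq v(s-r^2,\cdot)$, and $w(\tau,\cdot):=e^{-\tau\Lambda}f$, $\tau\leq r^2$. Since $k_{\xi_1}(\tau,z)\leq C|z|^{-d}$, the upper bound in \eqref{GB} gives $w\leq C(Lr)^{-d}\|f\|_1$ on $\partial B(x,Lr)$. By the maximum principle,
$$
v(s-r^2+\tau,\cdot)\geq w(\tau,\cdot)-C(Lr)^{-d}\|f\|_1\quad\text{in }B(x,Lr).
$$
By the lower bound, $w\geq2cr^{-d}\|f\|_1$ on $[\frac34r^2,r^2]\times\bar B(x,r)$. Choose $L$ with $CL^{-d}\leq c$ and take the supremum over $f$.
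\end{proof}

Apply the lemma to $\sup_{Q_{Lr}}v-v$ and to $v-\inf_{Q_{Lr}}v$, and add. This gives $\osc_{Q_{r/2}}v\leq(1-c|B(0,1)|)\osc_{Q_{Lr}}v$. By iteration,
\begin{equation}
\label{osc}
\osc_{Q_r}v\leq C(r/R)^\vartheta\osc_{Q_R}v,\qquad 0<r\leq R\leq1,
\end{equation}
for cylinders with a common vertex. This is the H\"older estimate.

Next, let $v\geq0$ in $Q_R(s,z)$. Fix $\beta<\beta'<1$, $\gamma<\gamma'<1$ and put
$$
Q':=[s-\beta'R^2,s-\alpha^2R^2]\times\bar B(z,\gamma'R).
$$
Join $(t,y)\in Q'$ to $(s,z)$ by $N$ equal steps along a segment, and let $r^2:=(s-t)/N$. Fix $N$, depending on $\alpha,\beta',\gamma',L$, so large that the spatial steps are at most $r$ and the cylinders $Q_{Lr}$ with vertices on the segment lie in $Q_R(s,z)$. Consecutive balls of radius $r$ overlap in a fixed fraction of their volume, so $N$ applications of the lemma give
\begin{equation}
\label{mass}
\big\langle\mathbf 1_{B(y,r)}v(t,\cdot)\big\rangle\leq CR^dv(s,z),\qquad\text{where } r\geq\alpha R/\sqrt N.
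\end{equation}

For $X\in Q'$ let $\ell(X)$ be the largest $\ell$ with $Q_\ell(X)\subset Q'$. Let $X_0$ maximize $\ell^dv$ over $Q'$, and put $\ell_0:=\ell(X_0)$. We may assume that the maximum is positive. On $Q_{\ell_0/2}(X_0)$ we have $\ell\geq\ell_0/2$, hence $0\leq v\leq2^dv(X_0)$. By \eqref{osc}, $v\geq v(X_0)/2$ on $Q_{\epsilon\ell_0}(X_0)$ for a fixed small $\epsilon\leq\alpha/\sqrt N$. So \eqref{mass} at $X_0$ yields $\ell_0^dv(X_0)\leq CR^dv(s,z)$. On the cylinder in (\textit{vi}) we have $\ell\geq cR$, and the Harnack inequality follows.

Now return to general $a$, $b$ and $f\in L^1$. By \eqref{GB} and \eqref{osc}, the functions $e^{-t\Lambda_1^\varepsilon}f(x)$ are locally bounded and equicontinuous in $]0,\infty[\times\mathbb R^d$. By (\textit{ii}) they converge locally uniformly to a continuous version of $e^{-t\Lambda_1}f(x)$, which we use from now on. Both estimates in (\textit{vi}) pass to the limit.

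\subsection{The heat kernel}
(\textit{iii}), (\textit{iv}) By the last convergence, $|e^{-t\Lambda_1}f(x)|\leq Ct^{-d/2}e^{\omega t}\|f\|_1$ for every $x$. Write $e^{-z\Lambda_1}=e^{-s\Lambda_1}e^{-(z-s)\Lambda_1}$, with $s$ a small multiple of $|z|$, and use (\textit{i}). We see that $z\mapsto e^{-z\Lambda_1}f(x)$ is holomorphic for $|\arg z|<\psi_0$ and that, for each $\psi<\psi_0$,
\begin{equation}
\label{cplx}
|e^{-z\Lambda_1}f(x)|\leq C_\psi|z|^{-\frac d2}e^{\omega_\psi\Real z}\|f\|_1,\qquad|\arg z|\leq\psi.
\end{equation}

Let $f_{n,y}$ be the indicator of $B(y,1/n)$ divided by its volume. For each $x,y$ use Montel's theorem to define $u(\cdot,x,y)$ as a locally uniform limit of a subsequence of $z\mapsto e^{-z\Lambda_1}f_{n,y}(x)$. For fixed $z,x$, the functional $f\mapsto e^{-z\Lambda_1}f(x)$ is represented by a bounded function. By the Lebesgue differentiation theorem, the whole sequence converges to this function for a.e.\ $y$. Hence $u$ is measurable in $(x,y)$, and $e^{-z\Lambda_1}f(x)=\langle u(z,x,\cdot)f\rangle$ for every $x$. Integrating \eqref{GB} for $\Lambda^\varepsilon$ against $f_{n,y}$ and letting $\varepsilon\downarrow0$, then $n\to\infty$, we get \eqref{GB} for $u$ at every point.

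\smallskip

(\textit{v}) The kernels of $\Lambda^\varepsilon$ have mass $1$ in $y$ and uniformly small tails, and their integrals over balls converge to those of $u(t,x,\cdot)$.

\smallskip

(\textit{vii}) For bounded $f$, the function $\langle u(t,x,\cdot)f\rangle$ is the pointwise limit of $e^{-t\Lambda_1}(\mathbf 1_{B(0,N)}f)(x)$ as $N\to\infty$. So it inherits the semigroup law and the H\"older estimate, and belongs to $C_u$. By the upper bound it vanishes at infinity if $f\in C_\infty$ or $f\in L^1$. For $f\in C_u$, (\textit{v}) gives
$$
|\langle u(t,x,\cdot)f\rangle-f(x)|\leq Ce^{\omega t}\big\langle k_{\xi_1}(t,x-\cdot)|f-f(x)|\big\rangle,
$$
which tends to $0$ uniformly in $x$ as $t\downarrow0$.

\smallskip

(\textit{viii}), (\textit{ix}) Fix $\psi<\psi_0$, $0<\epsilon<\frac12$ and $\omega'\geq\max(\omega,\omega_\psi)$. Consider
$$
U(w):=t^{\frac d2}e^{-\omega'tw}u(tw,x,y)\quad\text{in}\quad\Omega:=\{\tfrac12<|w|<2,\ |\arg w|<\psi\}.
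$$
By \eqref{cplx}, $|U|\leq C$ in $\Omega$. By \eqref{GB}, $|U|\leq Ce^{-q}$ on $I:=[1-\epsilon,1+\epsilon]$, where $q:=\frac{|x-y|^2}{4\xi_1(1+\epsilon)t}$. Since $\log|U|$ is subharmonic,
$$
|U(w)|\leq Ce^{-q\,m(w)},\qquad w\in\Omega.
$$
Here $m$ is the harmonic measure of $I$ in $\Omega\setminus I$, extended by $1$ on $I$. It is continuous and positive in $\Omega$.

On a small circle around $w=1$ we have $m\geq1-\epsilon$, so Cauchy's formula gives $|U'(1)|\leq Ce^{-(1-\epsilon)q}$. Take $\psi=\psi_0/2$, enlarge $\omega$ to $\omega'$, and choose $\epsilon$ with $\xi_1\frac{1+\epsilon}{1-\epsilon}\leq c_6$. This is (\textit{viii}).

On an arc $|w|=1$, $|\arg w|\leq\psi'<\psi$, the function $m$ has a positive minimum. So $u(z,x,y)$ has a Gaussian upper bound for $|\arg z|\leq\psi'$, and $e^{-z\Lambda_1}$ is quasi bounded there in every $L^r$, $1\leq r\leq\infty$. For $f\in L^1\cap L^\infty$ and $r<\infty$, strong continuity and holomorphy in $L^r$ follow from those in $L^1$ by $\|g\|_r\leq\|g\|_1^{1/r}\|g\|_\infty^{1-1/r}$. Such $f$ are dense and $\psi'<\psi_0$ is arbitrary, which proves (\textit{ix}). \qed

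\section{Comments}
\label{sect_comm}

\textbf{1.~}The constant $\tilde n$ cannot be chosen independently of $\xi_1$, at least for $d\geq4$. Let $a=I$, $\xi=1$ and $x=(x_1,x')$. Take $\chi\in C_c^\infty(\mathbb R^{d-1})$ equal to $1$ on the unit ball, and put
$$
b(x):=-\frac\epsilon r\,\chi\Big(\frac{x'}r\Big)(1,0,\dots,0),\qquad0<r\leq1.
$$
Then $e^{t\Delta}|b|^2\leq C\epsilon^2r^{-2}\min\{1,(r^2/t)^{\frac{d-1}2}\}$. As $d\geq4$, it follows that $n_e(b,1)\leq C\epsilon$. The times $t\leq r^2$ give $n_e(b,1)\geq c\epsilon$. Given any $n>0$, we can therefore choose $\epsilon=\epsilon(r)\in[n/C,n/c]$ so that $n_e(b,1)=n$.

The kernel $u$ dominates the Dirichlet heat kernel of the tube $|x'|<r$. In the tube $b$ is constant and the variables separate. Let $\lambda_1$ be the first Dirichlet eigenvalue of the unit ball in $\mathbb R^{d-1}$. For $y=(V/r,0)$ we get
$$
u(1,0,y)\geq c\exp\Big(-\frac1{r^2}\Big[\frac{(V-\epsilon)^2}4+\lambda_1\Big]\Big).
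$$
Fix $V$ so large that the bracket is at most $V^2/4-1$ for all $\epsilon\in[n/C,n/c]$. Then fix $\xi_1>1$ with $V^2/(4\xi_1)>V^2/4-1$. Now $u(1,0,y)/k_{\xi_1}(1,y)\to\infty$ as $r\downarrow0$, while $h=1$ and the Nash norm stay fixed. So, however small $n$ is, there is $\xi_1>\xi$ for which the upper bound with generic* constants fails.

\medskip

\textbf{2.~}The proof of \eqref{GB} for regular coefficients does not use that $a$ is independent of time. It applies to regular $a=a(t,x)$ and $b=b(x)$, with the bounds of Theorem \ref{thm_p} for the kernel $p(t,x;s,y)$ as input. For time-dependent $a$, \cite[sect.\,9]{KiS} discusses only the subclasses $\mathbf N_\phi$ of $\mathbf N_e$, because bounds on the Nash functions at a fixed time are then unavailable. Section \ref{sect_grad} needs only a time integral.

\end{document}
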